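\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title[Multifractal analysis for Sinai billiards]{Multifractal analysis of the Lyapunov exponent for Sinai billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Lyapunov spectrum of the collision map of every planar Sinai billiard, with finite or infinite horizon. On the closure of the set of periodic exponents, the Hausdorff and packing dimensions of the level sets are given by the Legendre transform of the pressure. Outside this interval the level sets have dimension at most one. No condition on recurrence to the singularities is imposed. For infinite horizon the pressure has critical parameter $3/5$, whatever the table, and the spectrum has unbounded domain, is not concave, and tends to $8/5$. The main step is a closing lemma for sets of orbits of positive entropy, which may pass arbitrarily close to the singularities.
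\end{abstract}

\maketitle

\section{Introduction}

A particle bouncing in a periodic array of convex obstacles is the basic mechanical example of a chaotic system. It is known as the Sinai billiard, or periodic Lorentz gas. Let $T:M\to M$ be its collision map. The \emph{Lyapunov exponent} of $x\in M$ is
\[ \lambda(x)=\lim_{n\to\infty}\frac1n\log\|DT^n(x)\|, \]
provided that the limit exists. By Sinai's ergodic theorem \cite{si}, it takes a single value $\alpha^*\in(0,\infty)$ almost everywhere. To measure how many orbits have another exponent $\alpha<\infty$, put
\[ J(\alpha)=\{x\in M:\lambda(x)=\alpha\},\qquad L(\alpha)=\dim_H J(\alpha). \]
The function $L$ is the \emph{Lyapunov spectrum}. We write $J'$ for the set where the limit does not exist.

Weiss \cite{w} described this spectrum for conformal repellers and Axiom A surface diffeomorphisms. Interval maps with parabolic points were treated by Pollicott and Weiss \cite{pw} and by Gelfert and Rams \cite{gr}, and the Gauss map in \cite{pw,ks}. Iommi \cite{io} allowed a parabolic point and infinitely many branches together, as in the backward continued fraction map. Gelfert, Przytycki and Rams \cite{gpr} dealt with rational maps. In each case the spectrum is read from the Legendre transform of a pressure function, and the proofs rest on a Markov partition or on conformality.

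Billiards have no finite Markov partition. Their derivative is unbounded, and the singularities cut invariant curves into arbitrarily short pieces. If the horizon is infinite, there are also infinitely many branches and measures of infinite entropy \cite{ct}. The thermodynamic formalism of the geometric potentials $-t\log J^uT$ is known only in part. Chen, Wang and Zhang \cite{cwz} treated $t$ near $1$. For finite horizon, Baladi and Demers \cite{bd2} covered an interval $0<t<t_*$, and the case $t=0$ is settled in \cite{bd1,cd}. The coding of Lima and Matheus \cite{lm} applies to \emph{adapted} measures, those for which the logarithm of the distance to the singularities is integrable, and not all measures are adapted \cite{cdlz}. Besides, a point of $J(\alpha)$ need not be typical for any measure. We know of no earlier determination of the Lyapunov spectrum of a Sinai billiard.

We show that for every table
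\[ L(\alpha)=1+\frac1\alpha\inf_{t\in\mathbb R}\big(P(t)+t\alpha\big) \]
at every $\alpha$ for which the infimum is finite. Here $P$ is the pressure defined in Section \ref{termo}. All real values of $t$ enter, and the horizon is arbitrary. For infinite horizon the spectrum resembles that of the Gauss map, with the critical parameter $1/2$ replaced by $3/5$.

The proof distinguishes the two sides of a singularity. An orbit that has a Lyapunov exponent cannot \emph{hit} a scatterer at an exponentially small angle. It can, however, \emph{miss} one by an arbitrarily small margin, at no cost in expansion. Such near misses obstruct the usual closing arguments \cite{ka}. We observe that, at an exponentially small scale, each near miss imposes an almost linear constraint on the two end points of an orbit segment. Positive entropy supplies three segments that satisfy all the constraints and span a triangle. The centre of the triangle has enough room to be joined to a fixed periodic orbit.

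Trimming an orbit to a core with good ends is an idea found in \cite{clt} and, for billiards, in \cite{bd1}. Our lower bound concatenates hyperbolic subsystems, as in \cite{gr,gpr}. We do not treat the billiard flow, and we do not prove analyticity beyond the range of \cite{bd2}.

Section \ref{sistemas} presents the systems and the classical facts that we use. The results are stated in Sections \ref{termo} and \ref{multi}. Sections \ref{chains} and \ref{closing} contain the closing lemma, and the last two sections prove the theorems.

\section{The dynamical systems}\label{sistemas}

A \emph{table} is a $\mathbb Z^2$-periodic family of pairwise disjoint compact convex subsets of $\mathbb R^2$, called \emph{scatterers}. There are finitely many up to translation, and their boundaries are $C^3$ with curvature $K>0$. Let $d>0$ be the least distance between two scatterers, and put $\theta=(1+2dK_{\min})^{-1}<1$.

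The space $M$ of collisions modulo translation has coordinates $x=(s,\f)$. Here $s$ is arclength and $\f\in[-\pi/2,\pi/2]$ is the angle between the outgoing velocity and the normal. The length of the flight from $x$ to $Tx$ is $\tau(x)$. The probability measure $\mu_0$ proportional to $\cos\f\,ds\,d\f$ is invariant and ergodic. Time reversal $(s,\f)\mapsto(s,-\f)$ conjugates $T$ to $T^{-1}$.

Orbits with a \emph{grazing} collision, that is, one with $\cos\f=0$, lie on countably many curves. We exclude them from level sets and from periodic orbits, and all measures are assumed to give them zero mass. The letters $C,c$ denote positive constants that depend only on the table and may change from line to line.

\subsection{The horizon}
The horizon is \emph{finite} if $\tau$ is bounded, and \emph{infinite} otherwise. In the second case there are, up to translation, finitely many \emph{corridors}. These are maximal open strips free of scatterers, and their directions are rational. Every sufficiently long flight crosses a corridor between scatterers tangent to its two sides. This has the following consequences, see \cite[Section 4.10]{cm} and \cite{sv}.
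\begin{enumerate}
\item[(K1)] Up to translation, $O(Q)$ pairs of scatterers are joined by flights of length at most $Q$.
\item[(K2)] At both ends of a flight of length $\tau$ we have $\cos\f\le C\tau^{-1/2}$.
\item[(K3)] A long flight makes an angle at most $C/\tau$ with a corridor.
\end{enumerate}
For finite horizon (K1) and (K2) are trivial.

\subsection{Unstable curves}
An \emph{unstable curve} is a curve in $M$ with $K\le d\f/ds\le K+d^{-1}\cos\f$ and with curvature below a large fixed constant. The map $T^k$ expands it by at least $c\theta^{-k}$, and its images have uniformly bounded curvature \cite[Proposition 4.29]{cm}. The singular set of $T^{-k}$ is closed and consists of $\partial M$ and countably many increasing curves.

The lines $|\f|=\pi/2-j^{-2}$, $j\ge j_0$, divide $M$ into \emph{homogeneity strips}. Let $W$ be a short unstable curve inside one strip, and let $m_W$ be normalised length on $W$. Cutting at each step along the singularities and these lines divides $T^kW$ into \emph{H-components}. Let $r_k(z)$ be the distance from $T^kz$ to the nearest end of its component. The following results hold for either type of horizon \cite[Lemma 5.27, Theorems 5.52 and 7.31]{cm}, see also \cite{ch}.
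\begin{enumerate}
\item[(D)] The expansion of $T^k$ along $W$ varies by a factor at most $C$ on the preimage of each H-component.
\item[(G)] If $k\ge C|\log|W||$, then $m_W(r_k<\eta)\le C\eta$ for all $\eta>0$.
\item[(E)] There is $\vartheta<1$ such that, for $f$ Lipschitz and $k\ge C|\log|W||$,
\[ \Big|\int f\circ T^k\,dm_W-\int f\,d\mu_0\Big|\le C_f\,\vartheta^{\,k-C|\log|W||}. \]
\end{enumerate}

\section{Thermodynamic formalism}\label{termo}

For an ergodic invariant probability measure $\mu$, let $h(\mu)$ be its entropy and $\chi(\mu)$ the almost sure value of $\lambda$. Let $\cM$ be the set of such measures with $h(\mu)>0$ and $\chi(\mu)<\infty$.

\begin{defi}
The \emph{pressure} at $t\in\mathbb R$ is
\[ P(t)=\sup\{h(\mu)-t\chi(\mu):\mu\in\cM\}\in(-\infty,\infty]. \]
We denote by $I$ the closure in $\mathbb R$ of the set of Lyapunov exponents of periodic orbits.
\end{defi}

Because measures of zero entropy are left out, $P$ is an analogue of the hidden pressure used in \cite{gpr}. The first theorem says that it can be computed away from the singularities. The measures in $\cM$ are not assumed to be adapted.

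\begin{teo}\label{aprox}
For every table, the closure of
\[ \{(\chi(\mu),h):\mu\in\cM,\ 0\le h\le h(\mu)\} \]
is convex, and its projection to the first axis is $I$. The closure is unchanged if we use only measures supported on compact invariant sets without grazing collisions. In particular $I$ is an interval, and these measures suffice to compute $P(t)$ for every $t\in\mathbb R$.
\end{teo}

\begin{teo}\label{critico}
If the horizon is infinite, then $P(t)=\infty$ for $t<3/5$ and $P(t)<\infty$ for $t>3/5$.
\end{teo}

\section{The Lyapunov spectrum}\label{multi}

The following is the main result. We write $\dim_P$ for packing dimension.

\begin{teo}\label{main}
Let $T$ be the collision map of any table. For every $\alpha\in I$,
\[ \dim_HJ(\alpha)=\dim_PJ(\alpha)=1+\frac1\alpha\inf_{t\in\mathbb R}\big(P(t)+t\alpha\big). \]
For $\alpha\notin I$ the infimum is $-\infty$ and $\dim_PJ(\alpha)\le1$. If two periodic orbits have different exponents, then $\dim_HJ'=2$.
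\end{teo}

\begin{teo}\label{forma}
The function $L$ is continuous on $I$, and $L(\alpha^*)=2$. On $I$ it is non-decreasing to the left of $\alpha^*$ and non-increasing to the right. If the horizon is infinite, then $I$ is a half-line, $L$ is not concave on $I$, and
\[ \lim_{\alpha\to\infty}L(\alpha)=\frac85. \]
\end{teo}

In particular the irregular set has full dimension whenever the horizon is infinite. For finite horizon we do not exclude that $I$ is a single point.

\begin{rem}
Suppose that no trajectory has only grazing collisions, as in \cite{bd2}. For $0<t<t_*$ the equilibrium state found there has finite exponent and, by the definition of $t_*$, positive entropy. So on this interval $P$ agrees with the real analytic pressure of \cite{bd2}. Theorem \ref{main} then gives $L(-P'(t))=1+t-P(t)/P'(t)$, and $L$ is real analytic near $-P'(t)$ whenever $P''(t)>0$.
\end{rem}

\section{Chains}\label{chains}

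A \emph{word} of length $n$ is a sequence $(O_0,\dots,O_n)$ of scatterers with $O_i\ne O_{i+1}$, taken modulo translation. A \emph{chain} $q$ with this word is a polygonal line with vertices $q_i\in\partial O_i$ that obeys the law of reflection at $q_1,\dots,q_{n-1}$. Its $i$-th segment must meet $O_i$ and $O_{i+1}$ only at its ends, and non-tangentially. The segments may run through other scatterers. If they touch none, the chain is \emph{admissible}. Admissible chains are exactly the finite pieces of orbits.

We write $x_i=(s_i,\f_i)$ for the collisions of a chain, and $e_i$, $\tau_i$ for the unit direction and the length of its $i$-th segment. We call $s_0$ and $s_n$ its \emph{end parameters}.

\subsection{Expansion}
An infinitesimal variation of a chain is described by its normal displacement $y$, the \emph{Jacobi field}. This is affine along each segment, and $|y_i|=\cos\f_i\,|ds_i|$. With the usual change of sign at each reflection, its slopes $v_i$ satisfy \cite[Chapter 3]{cm}
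\begin{equation}\label{jacobi}
y_{i+1}=y_i+\tau_iv_i,\qquad v_i=v_{i-1}+R_iy_i,\qquad R_i=2K(q_i)/\cos\f_i .
\end{equation}
Let $S_{i,j}=\log y_j$ for the solution with $y_i=1$ and $v_{i-1}=0$, and put $S(q)=S_{0,n}$. The condition $0\le v_{i-1}\le y_i/d$ is preserved by \eqref{jacobi}. Since all coefficients are positive, it implies $e^{S_{i,j}}\le y_j/y_i\le Ce^{S_{i,j}}$. Therefore
\begin{equation}\label{S}
\begin{gathered}
S_{i,j}+S_{j,k}\le S_{i,k}\le S_{i,j}+S_{j,k}+C,\\
\log\theta^{-1}\le S_{i,i+1}=\log(\tau_i/\cos\f_i)+O(1).
\end{gathered}
\end{equation}

\begin{lema}\label{exp}
For $\alpha<\infty$, we have $\lambda(x)=\alpha$ if and only if $S_{0,n}(x)/n\to\alpha$. In that case $\log(\tau_n/\cos\f_n)=o(n)$.
\end{lema}

\begin{proof}
We have $|ds_n|=|y_n|/\cos\f_n$ and $|d\f_n|\le|v_{n-1}|+K|ds_n|$. Hence $\log\|DT^n(x)\|=S_{0,n}-\log\cos\f_n+O_x(1)$. By \eqref{S} this lies between $S_{0,n}$ and $S_{0,n+1}$, up to $O_x(1)$. The last assertion also follows from \eqref{S}.
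\end{proof}

\begin{lema}\label{cuenta}
Let $S(w)$ be the infimum of $S$ over the admissible chains with word $w$. Then $\sum_{|w|=n}e^{-3S(w)/4}\le C^n$. In particular at most $C^ne^{A}$ words of length $n$ have $S(w)\le A$.
\end{lema}

\begin{proof}
By \eqref{S} and (K2), $e^{S}\ge c^n\prod\tau_i^{3/2}$. By (K1), the sum of $\tau^{-9/8}$ over the pairs of scatterers joined by a flight is finite.
\end{proof}

Let $u$ be the solution of \eqref{jacobi} with $u_0=0$ and $v_0=1$. Then $0\le u_i\le\theta^{n-i}u_n$ and $u_n\asymp\cos\f_0\,e^{S(q)}$. As $u_n\ne0$, a chain is locally a $C^2$ function of its end parameters. Using $u$ and its time reversal, we get
\begin{equation}\label{deriv}
|y_i|\le\theta^i|ds_0|+\theta^{n-i}|ds_n|,\qquad
\Big|\frac{\partial\f_0}{\partial s_0}\Big|\le C,\qquad
\Big|\frac{\partial\f_0}{\partial s_n}\Big|\asymp\frac{\cos\f_n}{\cos\f_0}\,e^{-S(q)}.
\end{equation}
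Since Wronskians are constant, $u_n$ is unchanged when the chain is reversed. So reversal changes $S$ by $\log(\cos\f_0/\cos\f_n)+O(1)$.

\subsection{Uniqueness and perturbation}
For two chains $q,q'$ with the same word, put
\[ F_i^+=\langle e_i-e_i',q_i-q_i'\rangle,\qquad F_i^-=\langle e_{i-1}-e_{i-1}',q_i-q_i'\rangle. \]
The vector $e_i-e_{i-1}$ is $2\cos\f_i$ times the outer normal at $q_i$. Positive curvature therefore gives
\begin{equation}\label{F}
F_{i+1}^--F_i^+=(\tau_i+\tau_i')(1-\langle e_i,e_i'\rangle)\ge0,\qquad F_i^+-F_i^-\ge c\cos\f_i\,|q_i-q_i'|^2 .
\end{equation}

\begin{lema}\label{unico}
\begin{enumerate}
\item If $F_0^+\ge0$ and $q_n=q_n'$, then $q=q'$. In particular a chain is determined by its word and its end parameters.
\item Two bi-infinite orbits with the same word coincide, provided that one of them has $\limsup\cos\f_i>0$ in both directions of time.
\end{enumerate}
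\end{lema}

\begin{proof}
In (1) we have $F_n^-=0$, so all the increments in \eqref{F} vanish. In (2) the $F_i^\pm$ are bounded, so $\sum\cos\f_i|q_i-q_i'|^2<\infty$. Thus $F_i^\pm\to0$ along subsequences in both directions, and again all the increments vanish.
\end{proof}

From now on the parameters $\kappa$ and $r$ are smaller than a small constant determined by the table. A chain is \emph{$\kappa$-regular} if $\cos\f_i\ge\kappa$ and $\tau_i\le1/\kappa$ for all $i$.

\begin{lema}\label{pert}
Let $q$ be $\kappa$-regular, let $|a|,|b|\le\kappa^4$, and put $\eta=|a|+|b|$. There is a unique chain $q(a,b)$ with the same word and with end parameters $s_0+a$, $s_n+b$. It is $\kappa/2$-regular. On passing from $q$ to $q(a,b)$:
\begin{enumerate}
\item $|\Delta s_i|\le2\kappa^{-1}(\theta^i|a|+\theta^{n-i}|b|)$ and $\sum_i(|\Delta s_i|+|\Delta\f_i|+|\Delta\tau_i|)\le C\eta/\kappa$;
\item $S$ changes by $O(\eta/\kappa^2)$, and the values $y_i$ of the Jacobi fields $\partial_a$ and $\partial_b$ are multiplied by $1+O(\eta/\kappa^2)$.
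\end{enumerate}
\end{lema}

\begin{proof}
Move the end parameters linearly. While the chain is $\kappa/2$-regular, \eqref{deriv} gives (1). Since $C\eta/\kappa\le 2C\kappa^3$, regularity is never lost, and the deformation can be completed. Uniqueness is Lemma \ref{unico}.

By (1), $\sum(|\Delta\log\tau_i|+|\Delta\log R_i|)\le C\eta/\kappa^2$. The quantities $e^S$ and $u_i$ are polynomials in the $\tau_j,R_j$ with non-negative coefficients, of degree at most one in each variable. So they change by a factor $1+O(\eta/\kappa^2)$. The field $\partial_b$ is $\pm\cos\f_n\,u_i/u_n$, and $\partial_a$ is handled by time reversal.
\end{proof}

\begin{defi}
A chain $q$ is \emph{$r$-free} if it is $r$-regular and $q(a,b)$ is admissible whenever $|a|,|b|\le r^4$.
\end{defi}

By Lemma \ref{pert}, an $r$-regular chain whose segments stay at distance at least $r$ from all other scatterers is $r$-free. A general free chain may pass much closer to them.

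\subsection{Near misses}\label{gap}
Suppose that a scatterer $O\ne O_i,O_{i+1}$ lies within $d/4$ of the $i$-th segment of an admissible chain. The point of the segment nearest to $O$, called the \emph{foot}, is at distance more than $d/2$ from both ends. Let $\nu$ be the unit normal to the segment that points towards $O$. For nearby chains define the \emph{gap}
\[ g=\min_{z\in O}\langle z-q_i,\nu\rangle, \]
and let the foot be the projection of the minimiser on the segment. The segment misses $O$ if and only if $g>0$. Up to sign, the derivative of $g$ under a variation is the value of the Jacobi field at the foot.

\section{A closing lemma}\label{closing}

\subsection{Entropy produces free chains}

\begin{lema}\label{tri}
Let $q$ be $\kappa$-regular. Suppose that $q$, $q(a_1,b_1)$ and $q(a_2,b_2)$ are admissible, where
\[ \kappa^{15}\le|a_1|,|b_2|\le\kappa^{10},\qquad |b_1|,|a_2|\le\kappa^{18}. \]
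Then $q(a,b)$ is $\kappa^4$-free for some $|a|,|b|\le\kappa^{10}$.
\end{lema}

\begin{proof}
The triangle with vertices $(0,0)$, $(a_1,b_1)$, $(a_2,b_2)$ has an almost right angle at the origin. It therefore contains a disc $D$ of radius $c\kappa^{15}$ at distance $c\kappa^{15}$ from its boundary. Since $\kappa^{16}\ll c\kappa^{15}$, it suffices to show that $q(a,b)$ is admissible for all $(a,b)\in D$.

Only scatterers within $d/4$ of a segment of $q$ can interfere. Let $g(a,b)$ be the gap of one of them. Each partial derivative of $g$ has the form $\pm((1-\xi)y_i+\xi y_{i+1})$, where $y_iy_{i+1}\ge0$ and $\xi\in(0,1)$ is the relative position of the foot. Over the triangle, the distances from the foot to the two ends of the segment exceed $d/2$ and change by $O(\kappa^8)$. By Lemma \ref{pert}, each of $\xi,1-\xi,y_i,y_{i+1}$ is thus multiplied by $1+O(\kappa^8)$. With $G=\nabla g(0,0)$, we obtain throughout the triangle
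\[ g(a,b)=g(0,0)+\langle G,(a,b)\rangle+O(\kappa^{18}|G|). \]
On $D$ the affine part exceeds its minimum over the three vertices by at least $c\kappa^{15}|G|$. Since $g>0$ at the vertices, $g>0$ on $D$.
\end{proof}

The error above is proportional to $|G|$. This is why neither the number of near misses nor their size matters.

Fix $\alpha\in(0,\infty)$. Let $\cG(n,\e)$ be the set of admissible chains of length $n$ that are $e^{-\e n}$-regular and satisfy $|S_{0,i}-\alpha i|\le\e n$ for all $i\le n$. Let $Z(n,\e)$ be the number of their words.

\begin{prop}\label{core}
For $h>0$ there is $\beta=\beta(\alpha,h)>0$ with the following property. Let $\e$ be small, let $n$ be large in terms of $\e$, and suppose that $Z(n,\e)\ge e^{hn}$. Then for some $m\in[\beta n,n]$ there are at least $e^{(h-C\e)n}$ chains of length $m$, with distinct words, that are $e^{-4\e n}$-free and satisfy $|S-\alpha m|\le3\e n$.
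\end{prop}

\begin{proof}
Put $\kappa=e^{-\e n}$. We begin with a claim.

\smallskip
$(*)$ \emph{If two $\kappa$-regular admissible flights start from points of $M$ at distance less than $\kappa^{13}$, then they end on the same scatterer, at points of $M$ at distance at most $\kappa^{10}$.}
\smallskip

Indeed, suppose that they end on $O$ and $O'$. When prolonged, the first ray reaches depth $c\kappa^2$ inside $O$ at a time $t\le C/\kappa$. The second reaches the same depth inside $O'$ at a time $t'\le C/\kappa$. Up to these times the rays are $C\kappa^{12}$-close. So both are in $O$ at time $t$ and in $O'$ at time $t'$. If $O\neq O'$, the first ray gives $t<t'$ and the second gives $t'<t$. Hence $O=O'$, and the two collisions are $C\kappa^{11}$-close. This proves $(*)$.

Divide $M$ into $C\kappa^{-40}$ cells of diameter at most $\kappa^{20}$. Choose one chain of $\cG(n,\e)$ for each word, and let $\cG_0$ consist of those that start in the most popular cell.

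\emph{The right end.} Call $j\ge1$ a \emph{forward time} of $q\in\cG_0$ if some $q'\in\cG_0$ has the same word on $[0,j]$ and $\kappa^{13}\le|x_j-x_j'|\le\kappa^{10}$. Let $j(q)$ be the last forward time, or $0$ if there is none. Let $\cG_1\subset\cG_0$ be a largest subset on which $j=j(q)$ and the cell of $x_j$ are constant.

Suppose that $q,q'\in\cG_1$ have the same word on $[0,j]$. We show by induction on $k\ge j$ that their words agree on $[0,k]$ and $|x_k-x_k'|<\kappa^{13}$. This holds for $k=j$. By $(*)$ the words then agree at $k+1$ and $|x_{k+1}-x'_{k+1}|\le\kappa^{10}$. As $k+1$ is not a forward time, this distance is less than $\kappa^{13}$. It follows that $q=q'$.

\emph{The left end.} Call $i<j$ a \emph{backward time} of $q\in\cG_1$ if some $q''\in\cG_1$ has the same word on $[i,j]$ and $\kappa^{13}\le|x_i-x_i''|\le\kappa^{10}$. Let $i(q)$ be the first backward time, or $j$ if there is none. Let $\cG_2\subset\cG_1$ be a largest subset on which $i=i(q)$ and the cell of $x_i$ are constant. The same induction, run backwards, shows that within $\cG_2$ the word on $[i,j]$ determines the word on $[0,j]$, and hence the chain.

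\emph{The core.} Put $m=j-i$. The restrictions to $[i,j]$ of the chains in $\cG_2$ have distinct words. Their number is at least $c\kappa^{120}n^{-2}Z(n,\e)\ge e^{(h-C\e)n}$, and they satisfy $|S_{i,j}-\alpha m|\le2\e n+C$. Lemma \ref{cuenta} gives $(\alpha+C)m\ge(h-C\e)n$. So $m\ge\beta n$ for a suitable $\beta$, and $\theta^m\le\kappa^{10}$ if $\e$ is small.

As $m>0$, each $q\in\cG_2$ has companions $q'$ at time $j$ and $q''$ at time $i$. Let $\bar q$ be the restriction of $q$ to $[i,j]$. The restriction of $q''$ is $\bar q(a_1,b_1)$ with $|a_1|\le\kappa^{10}$ and $|b_1|\le\kappa^{20}$. Since $|x_i-x_i''|\ge\kappa^{13}$, Lemma \ref{pert}(1) forces $|a_1|\ge\kappa^{15}$. The restriction of $q'$ is $\bar q(a_2,b_2)$. The same lemma, applied on $[0,j]$, gives $\kappa^{15}\le|b_2|\le\kappa^{10}$ and
\[ |a_2|\le2\kappa^{-1}(\kappa^{20}+\theta^m\kappa^{10})\le\kappa^{18}. \]
Lemma \ref{tri} now yields a $\kappa^4$-free chain with the word of $\bar q$. Its value of $S$ differs from $S(\bar q)$ by at most $1$.
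\end{proof}

\subsection{Free chains produce loops}
Take two scatterers at distance $d$. Their common perpendicular touches no other scatterer and is an orbit of period two. Let $p=(0,0)$ be one of its two collisions, and $O_*$ the scatterer on which it occurs. Let $W^s_\delta$ and $W^u_\delta$ be the local stable and unstable manifolds of $p$ of size $\delta$. Time reversal exchanges them. We fix $\delta$ so small that every chain that follows this orbit within $O(\delta)$ is admissible and has $\cos\f\ge1/2$.

\begin{lema}\label{conecta}
Let $q$ be $r$-free. Let $\Gamma$ be the line $\{s=s_0\}$ or, if $x_0\in W^u_\delta$, the curve $W^u_{2\delta}$. Then there is an $r^C$-free chain $\tilde q$ that starts on $\Gamma$ and ends on $W^s_\delta$. Its word is that of $q$ followed by at most $C\log(1/r)$ letters, and $|S(\tilde q)-S(q)|\le C\log(1/r)$.
\end{lema}

\begin{proof}
\emph{Step 1: an unstable curve.} Let $n$ be the length of $q$, and move $x_0$ along $\Gamma$. The Jacobi field has $y_0v_0\ge0$, so $|y_0|\le|y_n|$. Since $q$ is free, we obtain admissible chains $q(a,b)$ in which $b$ covers $[-r^6,r^6]$ and $|a|\le2r^5$. Their final collisions form an unstable curve. For the curvature bound, note that the first image of a vertical line has slope $K+\cos\f/\tau$, whose derivative is bounded. The homogeneity strips met by the curve have width at least $cr^{3/2}$. So it contains a subcurve $W$ in a single strip, with $|W|\asymp r^6$.

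\emph{Step 2: a moment bound.} From now on time is counted from $W$. Any two points of $\Gamma$ have $F_0^+\ge0$. For $W^u_{2\delta}$ this follows from \eqref{F}, since their orbits converge in the past. By Lemma \ref{unico}, the map $z\mapsto s_k(z)$ is therefore injective on the set of $z\in W$ with a given word of length $k$. Its derivative along $W$ is at least $cre^{S_{0,k}}$. Changing variables and using Lemma \ref{cuenta}, we get
\begin{equation}\label{momento}
\int e^{S_{0,k}/4}\,dm_W\le\frac{C}{r|W|}\sum_{|w|=k}e^{-3S(w)/4}\le C^kr^{-8}.
\end{equation}

\emph{Step 3: a target.} The choices in this step do not depend on $q$ or $r$. Let $l$ be a large integer. The curve $W^s_\delta$ is decreasing, so it meets the singular set of $T^{-l}$ in a closed countable set. Choose a finite union $E$ of closed arcs in the interior of $W^s_\delta$ that avoids this set and has at least half the length of $W^s_\delta$.

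By transversality there is $C_1$ such that, for small $\eta$, an unstable curve crosses $W^s_\delta$ if it extends $C_1\eta$ to both sides of a point within $\eta$ of $E$. For small $\eta$, the map $T^{-l}$ is a diffeomorphism on the closed $(2C_1+1)\eta$-neighbourhood $U$ of $E$. Let $0\le f\le1$ be Lipschitz, equal to $1$ within $\eta/2$ of $E$ and to $0$ beyond distance $\eta$. Then $\int f\,d\mu_0\ge c_1\eta$, with $c_1$ independent of $l$ and $\eta$.

Since $T^l$ expands unstable curves by $c\theta^{-l}$, there is $C_2$, independent of $l$ and $\eta$, with the following property. If
\begin{equation}\label{bueno}
f(T^{k+l}z)>0\quad\text{and}\quad r_k(z)\ge C_2\theta^l\eta,
\end{equation}
then an arc of the H-component of $T^kz$ is mapped smoothly by $T^l$ onto a curve in $U$ that extends $2C_1\eta$ to both sides of $T^{k+l}z$. Fix $l$ so large that (G) bounds $m_W(r_k<C_2\theta^l\eta)$ by $c_1\eta/4$. Then fix $\eta$ and $f$.

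\emph{Step 4: the connection.} Let $k=\lceil C_3\log(1/r)\rceil$, with $C_3$ so large that (G) applies and (E) gives $\int f\circ T^{k+l}\,dm_W\ge3c_1\eta/4$. By \eqref{momento}, $m_W(S_{0,k}>C_4k)\le c_1\eta/4$ for a large $C_4$. So some $z\in W$ satisfies both \eqref{bueno} and $S_{0,k}(z)\le C_4k$.

Let $V\subset W$ be the preimage of the arc found in Step 3. It contains a point $z'$ with $T^{k+l}z'\in W^s_\delta$, and $T^{k+l}V$ extends $C_1\eta$ to both sides of that point. On the fixed compact set $T^{-l}U$, both $1/\cos\f$ and $\|DT^l\|$ are bounded. By (D), the expansion of $T^{k+l}$ along $V$ is thus at most $r^{-C}$. Hence $V$ extends $r^C$ to both sides of $z'$, and $S_{0,k+l}(z')\le C\log(1/r)$. By \eqref{S}, the orbit of $z'$ up to time $k+l$ is $r^C$-regular.

Consider a near miss of this orbit. Along $V$ the Jacobi field has constant sign and grows with time, and its initial size is at least $cr$ per unit length. By Section \ref{gap}, the gap decreases at rate at least $cr$ in one direction along $V$. It stays positive, because $T^{k+l}$ is smooth on $V$. So the gap at $z'$ is at least $r^C$.

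Let $\tilde q$ be the chain $q(a,b)$ that ends at $z'$, followed by these $k+l$ flights. Move its ends by at most $r^{4C'}$, with $C'$ large. By Lemma \ref{pert}, the first part remains of the form $q(a,b)$ with $|a|,|b|\le r^4$, and the second keeps positive gaps. So $\tilde q$ is $r^{C'}$-free. The bound on $S$ follows from \eqref{S} and Lemma \ref{pert}.
\end{proof}

\begin{defi}
A \emph{loop} is a word that begins and ends with translates of $O_*$ and has the following two properties.
\begin{enumerate}
\item For all $a,b\in[-\delta,\delta]$ it has an admissible chain with end parameters $a,b$, and with $\cos\f\ge1/2$ at both ends. We call these \emph{the chains of the loop}.
\item The Euclidean length $\ell(a,b)$ of this chain satisfies $\pm\partial_a\ell(\pm\delta,b)>0$ and $\pm\partial_b\ell(a,\pm\delta)>0$.
\end{enumerate}
\end{defi}

The concatenation of two loops is a loop, and its chains are concatenations of chains of the factors. Indeed, by (2) the function $s\mapsto\ell_1(a,s)+\ell_2(s,b)$ attains its minimum inside $(-\delta,\delta)$, and there the law of reflection holds. Property (2) persists, because $\partial_a\ell$ depends only on the first segment and $\partial_b\ell$ only on the last. In the same way, minimising $\ell(a,a)$ shows that one chain of each loop is a periodic orbit.

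\begin{prop}\label{loop}
Let $q$ be an $r$-free chain with word $w$. By adding at most $C\log(1/r)$ letters at each end of $w$, we can obtain a loop all of whose chains satisfy $|S-S(q)|\le C\log(1/r)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{conecta} to the reversal of $q$, with $\Gamma$ vertical, and reverse the result. This gives a free chain that starts on $W^u_\delta$. Apply the lemma again with $\Gamma=W^u_{2\delta}$. We get an $r_1$-free chain $\tilde q$ from $W^u_{2\delta}$ to $W^s_\delta$, with $r_1=r^C$.

Choose an even $N\le C\log(1/r)$ with $\theta^N\le r_1^5$, and prolong the orbit of $\tilde q$ by $N$ collisions in each direction. The added collisions follow the period two orbit, and the extreme ones are within $C\theta^N$ of $p$.

Move the end parameters of this long chain linearly to any $(a,b)\in[-\delta,\delta]^2$. By \eqref{deriv}, the added vertices move by at most $8\delta$, and the two ends of $\tilde q$ move by at most $8\delta\theta^N<r_1^4$. The chain thus remains regular and admissible, and the deformation can be completed. This proves property (1). The bound on $S$ follows from \eqref{S} and Lemma \ref{pert}.

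We have $\partial_a\ell=-\langle e_0,\partial_aq_0\rangle$, so $|\partial_a\ell|=|\sin\f_0|$. The field $\partial_a$ has $y_0v_0\le0$, and hence
\[ \partial_a^2\ell=K\cos\f_0-y_0v_0\ge K_{\min}/2 . \]
For the undeformed chain, both $a$ and $\partial_a\ell$ are $O(\theta^N)$. By \eqref{deriv}, moving $b$ changes $\partial_a\ell$ by $O(\theta^N)$. So $\pm\partial_a\ell(\pm\delta,b)\ge K_{\min}\delta/2-C\theta^N>0$. The other end is symmetric.
\end{proof}

\section{Proof of Theorems \ref{aprox} and \ref{main}, multifractal spectrum}

An \emph{$(\alpha,h,\e)$-family} is a non-empty set of at least $e^{(h-\e)n}$ loops of a common length $n\ge1/\e$, all of whose chains satisfy $|S-\alpha n|\le\e n$. Let $\cA$ be the set of pairs $(\alpha,h)$, with $h\ge0$, for which such families exist for every $\e>0$.

The set $\cA$ is closed. By \eqref{S} and Lemma \ref{cuenta}, its points satisfy $\alpha\ge\log\theta^{-1}$ and $h\le\alpha+C$. It is also convex. To see this, concatenate $k_1$ loops of one family with $k_2$ loops of another, in the desired proportion of lengths. Each junction changes $S$ by at most $C$, which is at most $C\e$ per collision.

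The projection of $\cA$ to the first axis is therefore a closed interval. It is contained in $I$, because every loop carries a periodic orbit. Conversely, a periodic orbit traversed any number of times is $r$-free for a fixed $r$. By Proposition \ref{loop}, its exponent belongs to the projection. So the projection is $I$, and
\[ H(\alpha)=\max\{h:(\alpha,h)\in\cA\} \]
is concave and upper semicontinuous on $I$, hence continuous.

With $Z(n,\e)$ as in Section \ref{closing}, let
\[ h_*(\alpha)=\lim_{\e\to0}\limsup_{n\to\infty}\frac1n\log Z(n,\e). \]

\begin{lema}\label{hstar}
If $h_*(\alpha)>0$, then $\alpha\in I$ and $H(\alpha)\ge h_*(\alpha)$.
\end{lema}

\begin{proof}
Let $0<h<h_*(\alpha)$. For each small $\e$, Proposition \ref{core} applies to infinitely many $n$. Proposition \ref{loop} turns the resulting chains into loops, adding at most $C\e n$ letters at each end. Keep the loops for which these two numbers of letters take the most popular pair of values. They are distinct, there are at least $e^{(h-C\e)n}$ of them, and they have a common length $n'\in[\beta n,(1+C\e)n]$. Their chains satisfy $|S-\alpha n'|\le C(1+\alpha)\e n'/\beta$. Since $\beta$ does not depend on $\e$, we get $(\alpha,h)\in\cA$.
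\end{proof}

\subsection{The upper bound}
Let $G(n,\e)$ be the set of points whose first $n$ flights form a chain in $\cG(n,\e)$, and put $\kappa=e^{-\e n}$. Group these points by their word and by arcs of length $\kappa^4$ that contain $s_0$ and $s_n$. There are at most $C\kappa^{-8}Z(n,\e)$ groups.

In each group all the chains are perturbations $q(a,b)$ of a single one. By \eqref{deriv}, their initial points lie within $e^{-\alpha n+C\e n}$ of the graph of a $C$-Lipschitz function. So $G(n,\e)$ is covered by $Z(n,\e)e^{\alpha n+C\e n}$ squares of side $e^{-\alpha n}$.

By Lemma \ref{exp}, $J(\alpha)\subset\bigcup_{n_0}\bigcap_{n\ge n_0}G(n,\e)$ for every $\e>0$. Our covers bound the upper box dimension of each of these intersections. Letting $\e\to0$, we get
\begin{equation}\label{upper}
\dim_PJ(\alpha)\le1+\frac{\max\{h_*(\alpha),0\}}{\alpha}.
\end{equation}
By Lemma \ref{hstar}, the right side is at most $1+H(\alpha)/\alpha$ for $\alpha\in I$, and it equals $1$ for $\alpha\notin I$. Since $J(\alpha^*)$ has positive area, it also follows that $(\alpha^*,\alpha^*)\in\cA$.

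\subsection{The lower bound}

\begin{lema}\label{cantor}
Let $\cL_j$ be $(\alpha_j,h_j,\e_j)$-families of lengths $n_j$, where $(\alpha_j,h_j)$ is a bounded sequence in $\cA$ and $\e_j\to0$. Put
\[ N_j=\sum_{i\le j}n_i,\qquad A_j=\sum_{i\le j}\alpha_in_i,\qquad B_j=\sum_{i\le j}h_in_i, \]
and assume that $n_{j+1}=o(N_j)$. Then there is a compact set $X\subset M$ on which $S_{0,N_j}=A_j+o(N_j)$, and
\[ \dim_HX\ge1+\liminf_j B_j/A_j . \]
\end{lema}

\begin{proof}
Let $X$ be the set of points whose forward orbit consists of a chain of a loop in $\cL_1$, followed by a chain of a loop in $\cL_2$, and so on. The estimate for $S$ follows from \eqref{S}.

Fix $a\in[-\delta,\delta]$. For $w_i\in\cL_i$, consider the chains of the loop $w_1\cdots w_j$ with initial parameter $a$. Their initial angles form a compact interval, whose length is $e^{-A_j+o(N_j)}$ by \eqref{deriv}. These intervals are nested as $j$ grows. Those of one generation are disjoint, because they correspond to different words.

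Give equal mass to all the intervals of each generation. This defines a probability measure on $X\cap\{s=a\}$. An interval with length between $e^{-A_{j+1}}$ and $e^{-A_j}$ meets $e^{o(N_j)}$ intervals of generation $j$, so its mass is at most $e^{-B_j+o(N_j)}$. By the mass distribution principle, $X\cap\{s=a\}$ has dimension at least $\liminf B_j/A_j$. This holds for every $a\in[-\delta,\delta]$, and Marstrand's slicing inequality \cite[Corollary 7.12]{fa} completes the proof.
\end{proof}

Let $\alpha\in I$. Take $(\alpha,H(\alpha),1/k)$-families for $k\ge1$, and repeat each one so often that $n_{j+1}=o(N_j)$. Since $S_{0,n}$ increases with $n$, we have $S_{0,n}/n\to\alpha$ on $X$. So $X\subset J(\alpha)$ by Lemma \ref{exp}. Together with \eqref{upper}, this proves
\begin{equation}\label{formula}
\dim_HJ(\alpha)=\dim_PJ(\alpha)=1+H(\alpha)/\alpha\qquad(\alpha\in I).
\end{equation}

\subsection{Measures and the pressure}
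Let $\mu\in\cM$. By \eqref{S}, $\log(\tau/\cos\f)$ is $\mu$-integrable. Let $\mathcal P$ be the partition of $M$ by words of length one. By (K1), the sum of $\tau^{-1-\e}$ over these words is finite for each $\e>0$. Jensen's inequality then bounds the entropy of $\mathcal P$:
\begin{equation}\label{entropia}
-\sum_{A\in\mathcal P}\mu(A)\log\mu(A)\le(1+\e)\int\log\tau\,d\mu+C_\e<\infty .
\end{equation}
By Lemma \ref{unico}(2) and recurrence, $\mathcal P$ is a generator. For $\alpha=\chi(\mu)$ we have $\mu(G(n,\e))\to1$. The Shannon--McMillan--Breiman theorem gives $h_*(\chi(\mu))\ge h(\mu)$. By Lemma \ref{hstar}, $(\chi(\mu),h)\in\cA$ for all $0\le h\le h(\mu)$.

Conversely, let $\cL$ be an $(\alpha,h,\e)$-family of length $n$, with $h>2\e$. The bi-infinite concatenations of its chains define a compact $T^n$-invariant set without grazing collisions. By compactness, this set factors onto the full shift $\cL^{\mathbb Z}$. The variational principle gives an ergodic $T$-invariant measure $\mu$ on its orbit with $h(\mu)\ge h-2\e$. By \eqref{S}, $|\chi(\mu)-\alpha|\le C\e$.

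The points with $h>0$ are dense in $\cA$, since $\cA$ is convex and contains $(\alpha^*,\alpha^*)$. So both closures in Theorem \ref{aprox} equal $\cA$, which proves that theorem.

It follows that $P(t)=\sup_{\alpha\in I}(H(\alpha)-t\alpha)$. Extend $H$ by $-\infty$ outside $I$. The extension is concave and upper semicontinuous, so Legendre duality gives
\[ H(\alpha)=\inf_{t\in\mathbb R}\big(P(t)+t\alpha\big). \]
With \eqref{upper} and \eqref{formula}, this proves the assertions of Theorem \ref{main} about $J(\alpha)$.

\subsection{The irregular set}
Suppose that $I$ contains a point $\alpha'\ne\alpha^*$, and let $\gamma>0$. Apply Lemma \ref{cantor} with slowly growing lengths $n_j$. Use the pair $(\alpha',0)$ when $N_{j-1}\in[k!,(1+\gamma)k!]$ for some $k$, and the pair $(\alpha^*,\alpha^*)$ otherwise. Then $A_j/N_j$ accumulates at both $\alpha^*$ and $(\alpha^*+\gamma\alpha')/(1+\gamma)$, so $X\subset J'$. Moreover $\liminf B_j/A_j\ge\alpha^*/(\alpha^*+\gamma\alpha')$. Letting $\gamma\to0$ gives $\dim_HJ'=2$. \qed

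\section{Proof of Theorems \ref{critico} and \ref{forma}, shape of the spectrum}

\begin{proof}[Proof of Theorem \ref{critico}]
\emph{Finiteness.} Consider a collision between flights of lengths $\tau'\le\tau''$, in either order. By (K2), $\cos\f\le C(\tau'')^{-1/2}$. We also have $\cos\f\le C/\tau'$. This is trivial if $\tau'$ is bounded. If $\tau'$ is large, the two directions differ by $2\cos\f$, which is small. By (K3), both are then within $C/\tau'$ of the same corridor direction, and the bound follows.

Combining the two bounds with weights $2/3$ and $1/3$ gives
\[ \cos\f\le C(\tau'\tau'')^{-1/3}. \]
By \eqref{S} and invariance, every $\mu\in\cM$ satisfies $\chi(\mu)\ge\frac53\int\log\tau\,d\mu-C$. Then \eqref{entropia} yields $h(\mu)\le\frac35(1+\e)\chi(\mu)+C_\e$. So $P(t)<\infty$ for $t>3/5$.

\emph{Divergence.} Take a corridor and regard it as horizontal. Choose a scatterer tangent to its lower side and one tangent to its upper side. Let $\gamma$ be a small constant and $Q$ a large number. Consider the words that alternate between translates of these two scatterers along the corridor, always moving to the right. We require each upward crossing to advance by a distance in $[Q,2Q]$, and each downward crossing by a distance in $[\gamma Q^2,2\gamma Q^2]$. There are at least $c\gamma Q^3$ choices for each pair of crossings.

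Given a finite word of this kind, fix its end vertices at the points of tangency and minimise the total length over $q_i\in O_i$. The segments go alternately up and down, with slopes of size comparable to $1/\tau_i$. In particular $e_i\ne e_{i-1}$. So at the minimum $q_i\in\partial O_i$, and $e_i-e_{i-1}$ is an outer normal there. We thus have a chain, and at its interior vertices
\[ \cos\f_i=\tfrac12|e_i-e_{i-1}|\asymp1/Q . \]

The normal at $q_i$ is perpendicular to $e_i+e_{i-1}$, so it is within $C/Q$ of the vertical. Hence $q_i$ is within $C/Q^2$ of the corridor. A segment can therefore be outside the open corridor only within distance $C\tau_i/Q^2$ of its ends. This is less than $d/4$ if $\gamma$ is small and $Q$ is large. So the chain is admissible, and for fixed $Q$ its segments stay at a definite distance from the other scatterers.

Passing to limits, we obtain a compact invariant set without grazing collisions that realises every bi-infinite word of this kind, with $\cos\f\asymp1/Q$. By the variational principle and \eqref{S}, it carries a measure $\mu_Q\in\cM$ with
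\begin{equation}\label{muQ}
h(\mu_Q)\ge\tfrac32\log Q-C,\qquad \chi(\mu_Q)=\tfrac52\log Q+O(1).
\end{equation}
Letting $Q\to\infty$ shows that $P(t)=\infty$ for $t<3/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forma}]
By \eqref{formula}, $L=1+H/\alpha$ on $I$, so $L$ is continuous there. Its maximum is $L(\alpha^*)=2$. Each set $\{L\ge1+t\}=\{H(\alpha)-t\alpha\ge0\}$ is an interval, because $H$ is concave. This gives the monotonicity on both sides of $\alpha^*$.

Let the horizon be infinite. By \eqref{muQ} the interval $I$ is unbounded, and by concavity $H(\alpha)/\alpha$ has a limit as $\alpha\to\infty$. The limit is at least $3/5$ by \eqref{muQ}. It is at most $3/5$, because $H(\alpha)\le P(t)+t\alpha$ with $P(t)<\infty$ for every $t>3/5$. So $L(\alpha)\to8/5$.

A concave function on a half-line with a finite limit at $+\infty$ is non-decreasing. Since $L(\alpha^*)=2>8/5$, the spectrum is not concave.
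\end{proof}

\end{document}
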